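\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[parfill]{parskip}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\fp}{\mathsf{fp}}
\newcommand{\modA}{\mathrm{mod}(A)}
\newcommand{\Der}{\mathrm{D}(A)}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}(\mathrm{mod}A)}
\newcommand{\tors}{\mathbf{tors}(A)}
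\newcommand{\Zg}[1]{\mathbf{Zg}(#1)}
\newcommand{\Sp}[1]{\mathbf{Sp}(#1)}
\newcommand{\open}[1]{\mathscr{O}(#1)}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}

\title{Isolated points and finite completions of rigid sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The torsion pairs in the category of finitely generated modules over an artinian ring $A$ correspond to the maximal rigid sets in the Ziegler spectrum of the derived category $\Der$. Angeleri H\"ugel, Laking and Sentieri asked whether every isolated point of a maximal rigid set is mutable, and they proved this under the isolation condition. We give a positive answer for all Artin algebras, with no further hypothesis. For a finite-dimensional algebra we then pass from one missing point to finitely many. If a closed rigid set is completed by adding a finite $T_0$-space, then the number of added points is the number of simple objects in the associated wide subcategory. As an application, a torsion pair is functorially finite if and only if its maximal rigid set is discrete. Over a countable field, this happens if and only if the maximal rigid set is finite.
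\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $A$ be a finite-dimensional algebra with $n$ simple modules. By a theorem of Adachi, Iyama and Reiten \cite{AIR}, the functorially finite torsion pairs in $\modA$ are parametrised by basic two-term silting, or dually cosilting, complexes. Such a complex has $n$ indecomposable summands, and each of them can be exchanged in exactly one way. Angeleri H\"ugel, Laking and Sentieri \cite{ALS1} extended the parametrisation to the lattice $\tors$ of all torsion pairs, over any left artinian ring. The set of summands is then replaced by a \emph{maximal rigid set} $\N$, which is closed in the Ziegler spectrum of $\Der$. This set may be infinite, and some of its points may admit no exchange.

In \cite{ALS2} the same authors relate the topology of $\N$ to the mutation theory of \cite{ALSV}. They show that closed rigid sets correspond to wide intervals in $\tors$, and that a mutable point of $\N$ is isolated in $\N$. They ask whether the converse holds \cite[Question~6.5]{ALS2}, and they prove it when the functor category of $A$ has the isolation property \cite[Thm.~6.15, Cor.~6.16]{ALS2}. That property holds if $A$ has no superdecomposable pure-injective modules, a criterion which does not apply, for instance, to path algebras of wild quivers. The results are surveyed in \cite[\S8]{A}. A different, non-topological criterion for mutability has since been given by Ebrahimi, Hafezi and Wei \cite{EHW}.

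The aim of this paper is to remove the isolation hypothesis for Artin algebras, and to use the result to count the points that are needed to complete a closed rigid set. Section~\ref{sec:prelim} collects the results we quote. We now describe the remaining sections.

\subsection*{Isolated points and mutability (Sections~\ref{sec:isolated} and~\ref{sec:mutable})}
We call a maximal rigid set containing a rigid set $\M$ a \emph{completion} of $\M$. Our first result determines the completions of a maximal rigid set with one point removed.

{\bf Theorem A.} (Theorem~\ref{thm:A})
\emph{Let $A$ be an Artin algebra or, more generally, a left artinian algebra over a commutative noetherian ring $R$ which is countably generated as an $R$-module. Let $\mu$ be a point of a maximal rigid set $\N$.\\
(1) If $\mu$ is isolated in $\N$, then $\mu$ is mutable and $\N\setminus\{\mu\}$ has exactly two completions.\\
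(2) If $\mu$ is not isolated in $\N$, then $\mu$ is not mutable and $\N$ is the only completion of $\N\setminus\{\mu\}$.}

We deduce this from a statement about locally coherent categories with countably generated Hom-modules (Theorem~\ref{thm:weak}). For countable categories that statement follows from an argument of Ziegler \cite[\S8]{Z}, recalled in Lemma~\ref{lem:Ziegler}. The difficulty lies with uncountable base fields such as $\mathbb{C}$, where the relevant simple object might need uncountably many relations. We use a transfinite diagonalisation whose length is that number of relations, and which treats a finite-dimensional space of morphisms at each step.

\subsection*{Finite completions and wide subcategories (Section~\ref{sec:finite})}
From here on $A$ is a finite-dimensional algebra over an arbitrary field $\K$. The wide interval of a closed rigid set $\M$ determines a wide subcategory $\W_\M$ of $\modA$. By \cite[Thm.~6.3]{ALS2} and Theorem~A, the set $\M$ can be completed by a single point exactly when $\W_\M$ has a single simple object. We extend this to finitely many points.

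{\bf Theorem B.} (Theorem~\ref{thm:B})
\emph{Let $\N$ be a completion of a closed rigid set $\M$ such that $\N\setminus\M$ is a finite $T_0$-space. Then $|\N\setminus\M|$ is the number of simple objects of $\W_\M$. If $\K$ is countable, then the $T_0$ condition is automatic.}

When all points of $\N$ are finite-dimensional, this count is known from $\tau$-tilting reduction \cite{AIR,J}. In Theorem~B the points may be infinite-dimensional, and $\W_\M$ need not have projective objects. The main step shows that a certain division algebra is algebraic over $\K$. It combines Amitsur's partial fraction argument \cite{Am} with a bound on Loewy lengths.

\subsection*{Functorially finite torsion pairs (Section~\ref{sec:ff})}
It is shown in \cite[Prop.~4.11]{ALS1} that a torsion pair is functorially finite if and only if its maximal rigid set consists of finitely many finite-dimensional points. We show that this can be read off from the topology alone.

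{\bf Theorem C.} (Theorem~\ref{thm:C})
\emph{The following statements are equivalent for a torsion pair with maximal rigid set $\N$.\\
(1) The torsion pair is functorially finite.\\
(2) Every point of $\N$ is mutable.\\
(3) The space $\N$ is discrete.\\
(4) The space $\N$ is finite and $T_0$.\\
If $\K$ is countable, then they are also equivalent to $\N$ being finite.}

Along the way we see that an infinite-dimensional closed rigid point yields an infinite semibrick (Proposition~\ref{prop:closed}). This should be compared with Asai's results on bicompact semistable torsion classes \cite{As} and with Schlegel's work on generic $\tau^-$-rigid modules \cite{S}. Section~\ref{sec:example} uses the Kronecker algebra to illustrate the hypotheses.

Two points are left open. The question in \cite{ALS2} is posed for all left artinian rings, and we do not settle it beyond the rings in Theorem~A; Remark~\ref{rem:open} describes what a counterexample would have to look like. We also do not know whether the $T_0$ condition in Theorems~B and~C can be dropped over uncountable fields.

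\section{Notation and preliminaries}\label{sec:prelim}

\subsection{The setup}
Let $A$ be a left artinian ring. We write $\modA$ for the category of finitely generated left $A$-modules and $\Der$ for the derived category of all left $A$-modules. Modules are viewed as complexes in degree $0$. A torsion pair $(\bt,\mathbf f)$ in $\modA$ is often denoted by its torsion class $\bt$.

A \textbf{point} is an isomorphism class of indecomposable pure-injective objects of $\Der$ represented by a complex of injective modules in degrees $0$ and $1$. Sets of points carry the topology induced from the Ziegler spectrum $\Zg{\Der}$. Such a set $\M$ is \textbf{rigid} if $\Hom_{\Der}(\mu,\nu[1])=0$ for all $\mu,\nu\in\M$. It is \textbf{maximal rigid} if it is maximal with this property. Every point is either the minimal injective copresentation $\mu_M$ of a module $M$ in the Ziegler spectrum $\Zg{A}$, or a shift $I[-1]$ of an indecomposable injective module \cite[Lem.~4.4]{ALS1}.

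\subsection{Locally coherent categories}
Let $\cH$ be a locally coherent Grothendieck category, and let $\cH^\fp$ be its abelian subcategory of finitely presented objects. Finitely generated subobjects of objects in $\cH^\fp$ lie in $\cH^\fp$. The spectrum $\Sp{\cH}$ is the set of isomorphism classes of indecomposable injective objects. A basis of its topology is given by the sets
\[\open{X}=\{E\in\Sp{\cH}\mid \Hom_\cH(X,E)\neq0\},\qquad X\in\cH^\fp .\]
If $L\in\cH^\fp$ is simple, then $\open{L}$ consists of the injective envelope of $L$ alone, which is therefore isolated.

\begin{theorem}[\cite{H,K}]\label{thm:HK}
Let $\cH$ be a locally coherent Grothendieck category.
\begin{enumerate}
\item Each set $\open{X}$ with $X\in\cH^\fp$ is quasi-compact.
\item The assignment $\cS\mapsto\open{\cS}:=\bigcup_{X\in\cS}\open{X}$ is a bijection from the Serre subcategories of $\cH^\fp$ to the open subsets of $\Sp{\cH}$. Its inverse sends $\mathcal U$ to $\{X\in\cH^\fp\mid\open{X}\subseteq\mathcal U\}$.
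\item For a Serre subcategory $\cS$ of $\cH^\fp$, the quotient $\bar\cH=\cH/\varinjlim\cS$ is locally coherent with $\bar\cH^\fp\simeq\cH^\fp/\cS$. The quotient functor $q$ induces a homeomorphism $\Sp{\cH}\setminus\open{\cS}\to\Sp{\bar\cH}$. For $Y\in\cH$ and $E\in\Sp{\cH}\setminus\open{\cS}$ we have $\Hom_\cH(Y,E)\cong\Hom_{\bar\cH}(qY,qE)$.
\end{enumerate}
\end{theorem}

\subsection{Maximal rigid sets and hearts}
For $(\bt,\mathbf f)\in\tors$, let $\cH_\bt$ be the heart of the Happel--Reiten--Smal\o\ tilt of the standard t-structure of $\Der$ at $(\varinjlim\bt,\varinjlim\mathbf f)$. Its cohomological functor is denoted by $\HH^0_\bt$.

\begin{theorem}[{\cite{ALS1,Sa}, see \cite[\S2]{ALS2}}]\label{thm:heart}
There is a bijection $\bt\mapsto\N_\bt$ from $\tors$ to the set of maximal rigid sets, with the following properties.
\begin{enumerate}
\item The set $\N_\bt$ is closed in $\Zg{\Der}$.
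\item The heart $\cH_\bt$ is a locally coherent Grothendieck category. The t-structure restricts to a bounded t-structure on $\Db$ with heart $\cH_\bt^\fp$, and $(\mathbf f,\bt[-1])$ is a torsion pair in $\cH_\bt^\fp$.
\item The functor $\HH^0_\bt$ induces a homeomorphism $\N_\bt\to\Sp{\cH_\bt}$.
\end{enumerate}
\end{theorem}

The coaisle of this t-structure contains $\N_\bt$ and consists of the objects $Y$ with $\Hom_{\Der}(Y,\N_\bt[i])=0$ for all $i>0$. Hence truncation gives isomorphisms
\begin{equation}\label{eq:hom}
\Hom_{\Der}(Y,\mu)\cong\Hom_{\cH_\bt}(\HH^0_\bt (Y),\HH^0_\bt(\mu))\qquad(Y\in\Der,\ \mu\in\N_\bt).
\end{equation}
We use (3) to identify $\N_\bt$ with $\Sp{\cH_\bt}$.

\subsection{Mutation and wide intervals}
A point of a maximal rigid set is \textbf{mutable} if it is exchanged in an irreducible mutation \cite[Def.~3.1]{ALS2}. We only need the following description.

\begin{theorem}[{\cite[Cor.~3.10 and 6.4]{ALS2}}]\label{thm:mutable}
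The following statements are equivalent for $\mu\in\N_\bt$.
\begin{enumerate}
\item The point $\mu$ is mutable.
\item The object $\HH^0_\bt(\mu)$ is the injective envelope of a finitely presented simple object of $\cH_\bt$.
\item The set $\N_\bt\setminus\{\mu\}$ has exactly two completions.
\end{enumerate}
Two torsion pairs are adjacent in the Hasse quiver of $\tors$ if and only if their maximal rigid sets are related by irreducible mutation.
\end{theorem}

For a closed rigid set $\M$ we put
\[\bt_\M=\{M\in\modA\mid\Hom_{\Der}(M,\M)=0\},\qquad \bv_\M=\{M\in\modA\mid\Hom_{\Der}(M,\M[1])=0\}.\]

\begin{theorem}[{\cite[Thm.~5.1, Prop.~5.6, Cor.~5.11]{ALS2}}]\label{thm:wide}
\begin{enumerate}
\item Let $\M$ be a closed rigid set. Then $\bt_\M$ is a torsion class, $\bv_\M$ belongs to a torsion pair $(\bu_\M,\bv_\M)$, and $\W_\M:=\bt_\M\cap\bv_\M$ is a wide subcategory of $\modA$. The completions of $\M$ are the sets $\N_\bt$ with $\bu_\M\subseteq\bt\subseteq\bt_\M$.
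\item A rigid set $\M$ is closed if and only if the set $\HH^0(\M)$ of non-zero modules $\HH^0(\mu)$, $\mu\in\M$, is closed in $\Zg{A}$.
\end{enumerate}
\end{theorem}

We write $\rk\W_\M$ for the number of isomorphism classes of simple objects in the length category $\W_\M$. Note that $\W_\emptyset=\modA$, and that $\W_\M=0$ if $\M$ is maximal.

\section{Isolated points in locally coherent categories}\label{sec:isolated}

Throughout this section $\cH$ is a locally coherent Grothendieck category. For an object $I$, let $\gamma(I)$ be the least cardinality of a set of finitely generated subobjects with sum $I$. A non-zero object is \textbf{uniform} if any two non-zero subobjects have non-zero intersection, that is, if its injective envelope is indecomposable.

We will use the following construction of uniform objects, which is the categorical form of Ziegler's construction of indecomposable pp-types \cite[\S4]{Z}.

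\begin{lemma}\label{lem:uniform}
Let $I$ be a subobject of $X\in\cH$, and let $(K_\alpha)$ be a non-empty family of finitely generated subobjects of $X$ whose images in $X/I$ are non-zero and form a chain. Then there is a subobject $M\supseteq I$ of $X$ containing no $K_\alpha$, such that every non-zero subobject of $X/M$ contains the image of some $K_\alpha$. In particular, $X/M$ is uniform.
\end{lemma}

\begin{proof}
Since each $K_\alpha$ is finitely generated, Zorn's lemma gives a subobject $M\supseteq I$ which is maximal among those containing no $K_\alpha$. Every larger subobject contains some $K_\alpha$. The images of the $K_\alpha$ in $X/M$ form a chain of non-zero subobjects, so $X/M$ is uniform.
\end{proof}

The next result needs no assumption on $\cH$.

\begin{proposition}\label{prop:key}
Let $X\in\cH^\fp$ be such that $\open{X}$ consists of a single point $E$. Let $J$ be a maximal subobject of $X$, and put $L=X/J$ and $\lambda=\gamma(J)$. Then $E$ is the injective envelope of $L$. If $L$ is not finitely presented, then there is $K\in\cH^\fp$ such that
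\[\dim_{\End(L)}\Hom_\cH(K,L)>\lambda .\]
\end{proposition}

\begin{proof}
The injective envelope of a uniform quotient of a subobject of $X$ lies in $\open{X}$, so it is isomorphic to $E$. This applies to $L$. It follows that every uniform quotient of $X$ has a simple subobject, and that all simple subquotients of $X$ are isomorphic to $L$.

Suppose that $L$ is not finitely presented, so that $\lambda$ is infinite. Suppose also that $\Hom_\cH(K,L)$ has dimension at most $\lambda$ over the division ring $\End(L)$ for every $K\in\cH^\fp$. We derive a contradiction in four steps.

\emph{Step 1: if $I\subseteq X$ and $\gamma(I)<\lambda$, then $X/I$ has no simple subobject.}
Otherwise there is a morphism $f\colon X\to X/I$ with kernel $J$. Write $I$ as a directed union of fewer than $\lambda$ finitely generated subobjects $I_i$. As $X$ is finitely presented, $f$ factors through some $X/I_{i_0}$. By exactness of direct limits, $J$ is the union of the kernels of the induced morphisms $X\to X/I_i$ with $i\geq i_0$. These kernels are finitely generated by coherence. Hence $\gamma(J)<\lambda$, which is false.

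\emph{Step 2: the recursion and its successor step.}
We construct subobjects $I_\alpha$ and finitely generated subobjects $K_\alpha$ of $X$, for all ordinals $\alpha<\lambda$, such that
\begin{enumerate}
\item[(a)] $\gamma(I_\alpha)\leq|\alpha|$, and $I_\beta\subseteq I_\alpha$ for $\beta\leq\alpha$;
\item[(b)] $K_\alpha\not\subseteq I_\alpha$, and $K_\alpha\subseteq K_\beta+I_\alpha$ for $\beta\leq\alpha$.
\end{enumerate}
As soon as $K_\beta$ is defined, we write
\[\Hom_\cH(K_\beta,L)=\bigcup_{\xi<\lambda}V_{\beta,\xi}\]
with finite-dimensional $\End(L)$-subspaces $V_{\beta,\xi}$. This is possible by our assumption on dimensions.

We also fix a surjection $\lambda\to\lambda\times\lambda$, $\alpha\mapsto(\beta(\alpha),\xi(\alpha))$, with $\beta(\alpha)\leq\alpha$ for all $\alpha$. To obtain one, partition $\lambda$ into sets of cardinality $\lambda$ indexed by the pairs $(\beta,\xi)$. Send an element $\alpha$ of the part with index $(\beta,\xi)$ to $(\beta,\xi)$ if $\beta\leq\alpha$, and to $(0,0)$ otherwise.

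Start with $I_0=0$ and $K_0=X$. Given $I_\alpha$ and $K_\alpha$, let $\beta=\beta(\alpha)$ and $\xi=\xi(\alpha)$. The morphisms in $V_{\beta,\xi}$ that vanish on $K_\beta\cap I_\alpha$ form a subspace. A basis $g_1,\dots,g_m$ of this subspace induces a morphism
\[G\colon (K_\beta+I_\alpha)/I_\alpha\longrightarrow L^m .\]
By (b), the domain of $G$ contains the non-zero object $(K_\alpha+I_\alpha)/I_\alpha$. By Step~1 this object has no simple subobject, so it does not embed in $L^m$. We can therefore choose a finitely generated subobject $K_{\alpha+1}\subseteq K_\alpha$, not contained in $I_\alpha$, whose image in $X/I_\alpha$ lies in $\Ker G$. Put $I_{\alpha+1}=I_\alpha$. Then (a) and (b) hold for $\alpha+1$. Moreover,
\begin{enumerate}
\item[(c)] if $g\in V_{\beta(\alpha),\xi(\alpha)}$ vanishes on $K_{\beta(\alpha)}\cap I_\alpha$, then the induced morphism $(K_{\beta(\alpha)}+I_\alpha)/I_\alpha\to L$ vanishes on the image of $K_{\alpha+1}$.
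\end{enumerate}

\emph{Step 3: limit ordinals.}
Let $\delta\leq\lambda$ be a limit ordinal such that $I_\alpha$ and $K_\alpha$ are defined for all $\alpha<\delta$. Put $I=\bigcup_{\alpha<\delta}I_\alpha$. No $K_\alpha$ is contained in $I$. Indeed, it would then lie in some $I_{\alpha'}$ with $\alpha\leq\alpha'<\delta$, and we would get $K_{\alpha'}\subseteq K_\alpha+I_{\alpha'}=I_{\alpha'}$, contrary to (b). By (b), the images of the $K_\alpha$ in $X/I$ form a descending chain.

Choose $M\supseteq I$ as in Lemma~\ref{lem:uniform}. The uniform object $X/M$ has a simple subobject, and this contains the image of some $K_\beta$. Since the images of the $K_\alpha$ in $X/M$ form a chain of non-zero subobjects, we obtain
\begin{equation}\label{eq:limit}
(K_\beta+M)/M\cong L\qquad\text{and}\qquad K_\beta\subseteq K_\alpha+M\quad\text{for all }\alpha<\delta .
\end{equation}
Assume now that $\delta<\lambda$. As $K_\beta$ is finitely generated, for each $\alpha<\delta$ there is a finitely generated subobject $M_\alpha\subseteq M$ with $K_\beta\subseteq K_\alpha+M_\alpha$. Put
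\[I_\delta=I+\sum_{\alpha<\delta}M_\alpha,\qquad K_\delta=K_\beta .\]
Then $\gamma(I_\delta)\leq|\delta|$, and $K_\delta\not\subseteq I_\delta$ because $I_\delta\subseteq M$. Thus (a) and (b) hold for $\delta$, and the recursion is complete.

\emph{Step 4: the contradiction.}
Apply Step~3 with $\delta=\lambda$, and take $M$ and $\beta$ as in \eqref{eq:limit}. Let $g$ be the composite $K_\beta\to(K_\beta+M)/M\cong L$. Then $g\in V_{\beta,\xi}$ for some $\xi$, and $(\beta,\xi)=(\beta(\alpha),\xi(\alpha))$ for some $\alpha<\lambda$. Since $I_\alpha\subseteq M$, the morphism $g$ vanishes on $K_\beta\cap I_\alpha$. The morphism it induces on $(K_\beta+I_\alpha)/I_\alpha$ is the restriction of the projection $X/I_\alpha\to X/M$. Now (c) says that $K_{\alpha+1}\subseteq M$, which contradicts the choice of $M$.
\end{proof}

In the terminology of \cite[\S6.1]{ALS2}, the conclusion of the next theorem is the weak isolation property.

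\begin{theorem}\label{thm:weak}
Let $R$ be a commutative ring. Suppose that $\cH$ is $R$-linear and that $\Hom_\cH(X,Y)$ is a countably generated $R$-module for all $X,Y\in\cH^\fp$. Then every isolated point of $\Sp{\cH}$ is the injective envelope of a finitely presented simple object.
\end{theorem}

\begin{proof}
Let $E$ be isolated, and choose $X\in\cH^\fp$ with $\open{X}=\{E\}$. Being non-zero and finitely generated, $X$ has a maximal subobject $J$. Let $L$ and $\lambda$ be as in Proposition~\ref{prop:key}, and suppose that $L$ is not finitely presented. Then $J$ is a directed union of $\lambda$ finitely generated subobjects $J_i$. For every $K\in\cH^\fp$, the $R$-module
\[\Hom_\cH(K,L)=\varinjlim_i\Hom_\cH(K,X/J_i)\]
is generated by at most $\lambda\cdot\aleph_0=\lambda$ elements. Since $R$ acts on it through $\End(L)$, its dimension over $\End(L)$ is at most $\lambda$. This contradicts Proposition~\ref{prop:key}.
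\end{proof}

\section{Topological characterisation of mutability}\label{sec:mutable}

We consider the following condition on the left artinian ring $A$.
\begin{enumerate}
\item[$(\ast)$] The ring $A$ is an algebra over a commutative noetherian ring $R$, and it is countably generated as an $R$-module.
\end{enumerate}
It is satisfied by all Artin algebras, and by all countable left artinian rings with $R=\mathbb Z$.

\begin{theorem}\label{thm:A}
Assume $(\ast)$, and let $\mu$ be a point of a maximal rigid set $\N$. The following statements are equivalent.
\begin{enumerate}
\item The point $\mu$ is isolated in $\N$.
\item The point $\mu$ is mutable.
\item The set $\N\setminus\{\mu\}$ has exactly two completions.
\item The set $\N\setminus\{\mu\}$ has a completion other than $\N$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) Let $\N=\N_\bt$ and $X,Y\in\cH_\bt^\fp\subseteq\Db$. Represent $X$ by a bounded above complex $P$ of finitely generated projective modules, and $Y$ by a bounded complex of finitely generated modules. Then $\Hom_{\Der}(X,Y)$ is a subquotient of the finite direct sum $\bigoplus_i\Hom_A(P^i,Y^i)$, which is countably generated over $R$. As $R$ is noetherian, $\Hom_{\Der}(X,Y)$ is countably generated too. So Theorem~\ref{thm:weak} applies to $\cH_\bt$, and $\mu$ is mutable by Theorems~\ref{thm:heart}(3) and~\ref{thm:mutable}.

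(2)$\Rightarrow$(3) is part of Theorem~\ref{thm:mutable}, and (3)$\Rightarrow$(4) is clear.

(4)$\Rightarrow$(1) A completion $\N'\neq\N$ cannot contain $\mu$, by maximality of $\N$. Hence $\N\setminus\{\mu\}=\N\cap\N'$ is closed.
\end{proof}

\begin{corollary}
Assume $(\ast)$. The neighbours of $\bt$ in the Hasse quiver of $\tors$ are in bijection with the isolated points of $\N_\bt$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:mutable}, the neighbours of $\bt$ are in bijection with the mutable points of $\N_\bt$.
\end{proof}

We also obtain the module version \cite[Thm.~6.15]{ALS2} without its hypothesis.

\begin{corollary}
Let $A$ be a finite-dimensional algebra, let $\N$ be a maximal rigid set and let $\Z=\HH^0(\N)$. A module $M\in\Z$ is isolated in $\Z$ if and only if $\mu_M$ is mutable in $\N$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:wide}(2), the set $\Z\setminus\{M\}$ is closed if and only if $\N\setminus\{\mu_M\}$ is closed. Now apply Theorem~\ref{thm:A}.
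\end{proof}

\begin{remark}\label{rem:open}
Let $A$ be an arbitrary left artinian ring, and suppose that $\mu\in\N_\bt$ is isolated but not mutable. By Proposition~\ref{prop:key}, the object $\HH^0_\bt(\mu)$ is the injective envelope of a simple object $L$ which is not finitely presented. By \cite[Prop.~3.12]{ALS2}, the object $L$ is a torsion-free module of infinite length. Moreover, for some $K\in\cH_\bt^\fp$, the dimension of $\Hom(K,L)$ over $\End(L)$ exceeds the number $\lambda$ of relations of $L$ in the heart. We do not know whether this can happen.
\end{remark}

\section{Finite completions and wide subcategories}\label{sec:finite}

From now on $A$ is a finite-dimensional algebra over a field $\K$. Unadorned tensor products and dimensions are taken over $\K$.

\subsection{The Grothendieck group of a closed rigid set}
Let $\N_\bt$ be a completion of a closed rigid set $\M$. By \eqref{eq:hom}, the Serre subcategory of $\cH_\bt^\fp$ that corresponds to the open set $\N_\bt\setminus\M$ is
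\[\cS_\bt(\M)=\{Y\in\cH_\bt^\fp\mid\Hom_{\Der}(Y,\M)=0\}.\]

\begin{lemma}\label{lem:K0}
\begin{enumerate}
\item If $\bt=\bu_\M$, then $\cS_\bt(\M)=\W_\M$.
\item For every completion $\N_\bt$ of $\M$, the group $K_0(\cS_\bt(\M))$ is free abelian of rank $\rk\W_\M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is the finitely presented part of \cite[Lem.~5.4(3)]{ALS2}, and we recall the argument. Clearly $\W_\M\subseteq\cS_\bt(\M)$. An object $Y\in\cS_\bt(\M)$ fits into an exact sequence $0\to V\to Y\to U[-1]\to0$ with $V\in\bv_\M$ and $U\in\bu_\M$. Then $U[-1]\in\cS_\bt(\M)$, which means that $U\in\bv_\M$. Hence $U=0$ and $Y\in\bv_\M\cap\bt_\M$.

(2) Let $\mathcal D_\M$ be the thick subcategory of $\Db$ formed by the objects $Y$ with $\Hom_{\Der}(Y,\M[i])=0$ for all $i\in\mathbb Z$. By \eqref{eq:hom}, an object of $\Db$ lies in $\mathcal D_\M$ if and only if all its cohomology objects with respect to $\cH_\bt$ lie in $\cS_\bt(\M)$. Thus $\cS_\bt(\M)$ is the heart of a bounded t-structure on $\mathcal D_\M$, and $K_0(\cS_\bt(\M))\cong K_0(\mathcal D_\M)$. The latter group does not depend on $\bt$, so it is isomorphic to $K_0(\W_\M)$ by (1).
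\end{proof}

\subsection{Adding one point}\label{sub:one}
In this subsection we fix closed rigid sets $\M$ and $\M'=\M\cup\{\mu\}$ with $\mu\notin\M$. We assume that $\W':=\W_{\M'}$ has only finitely many simple objects. Our goal is to show that $\rk\W_\M=\rk\W'+1$.

Put $\bu=\bu_{\M'}$ and $\cA=\cH_\bu^\fp$, and let $\cB=\cS_\bu(\M)$. By Lemma~\ref{lem:K0}(1), we have Serre subcategories $\W'\subseteq\cB\subseteq\cA$. Let $q\colon\cH_\bu\to\bar\cH=\cH_\bu/\varinjlim\W'$ be the quotient functor. Then $\bar\cH^\fp\simeq\cA/\W'$, and $\Sp{\bar\cH}$ is identified with $\M'$.

The category $\cA$ is Hom-finite, so we can define socles and radicals relative to the finitely many simple objects $B$ of $\W'$. For $Y\in\cA$, let $\soc Y$ be the sum of the images of all morphisms $B\to Y$, and let $\rad Y$ be the intersection of the kernels of all morphisms $Y\to B$. Both lie in $\cA$. By iteration we get subobjects $\soc_nY$ and $\rad^nY$, compatible with finite direct sums, such that $\soc_nY$ and $Y/\rad^nY$ belong to $\W'$.

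Let $Y'$ be a subobject of $Y$. If $Y'$ lies in $\W'$ and has Loewy length at most $n$ there, then $Y'\subseteq\soc_nY$. If the same is true of $Y/Y'$, then $\rad^nY\subseteq Y'$. The construction of the Serre quotient therefore gives
\begin{equation}\label{eq:union}
\Hom(qY,qZ)=\bigcup_{n\geq0}V_n(Y,Z)\qquad(Y,Z\in\cA),
\end{equation}
where $V_n(Y,Z)$ is the image of the finite-dimensional space $\Hom_\cA(\rad^nY,Z/\soc_nZ)$.

\begin{lemma}\label{lem:simple}
There is an object $X\in\cB$ such that $qX$ is simple, with injective envelope $q\HH^0_\bu(\mu)$. For every $Y\in\cB$, the object $qY$ has finite length and all its composition factors are isomorphic to $qX$.
\end{lemma}

\begin{proof}
By \eqref{eq:union}, the Hom-spaces of $\bar\cH^\fp$ have countable dimension. The point $\mu$ is isolated in $\M'$ because $\M$ is closed. Theorem~\ref{thm:weak}, applied to $\bar\cH$, gives $X\in\cA$ such that $qX$ is simple and $\open{qX}=\{\mu\}$. An object $Y\in\cA$ lies in $\cB$ if and only if $\open{qY}\subseteq\{\mu\}$. By Theorem~\ref{thm:HK}(2), this means that $qY$ lies in the Serre subcategory generated by $qX$.
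\end{proof}

We fix such an object $X$ and consider the division algebra $\Delta=\End(qX)$.

Let $\Sigma$ be the class of morphisms in $\cA$ whose kernel and cokernel lie in $\W'$. These are the morphisms inverted by $q$, and $\cA/\W'$ is obtained from $\cA$ by the calculus of fractions with respect to $\Sigma$. In particular, finitely many elements of $\Delta$ can be written as $q(a_i)q(b)^{-1}$, with morphisms $a_i\colon Y\to X$ and a common denominator $b\colon Y\to X$ in $\Sigma$.

For $Y\in\Db$ we put $\|Y\|=\sum_i\dim\HH^i(Y)$. The kernel and cokernel of a morphism $s\colon Y\to Z$ in $\Sigma$ are modules, and the cone $C$ of $s$ lies in a triangle
\[(\Ker s)[1]\to C\to\Coker s\to(\Ker s)[2].\]
So they are the standard cohomology modules of $C$, and we get
\begin{equation}\label{eq:bound}
\dim\Ker s+\dim\Coker s\leq\|Y\|+\|Z\|\qquad(s\colon Y\to Z\text{ in }\Sigma).
\end{equation}

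\begin{lemma}\label{lem:algebraic}
The division algebra $\Delta$ is algebraic over $\K$.
\end{lemma}

\begin{proof}
Suppose that $x\in\Delta$ is transcendental. Write $x=q(a)q(b)^{-1}$ with $a,b\colon Y\to X$, and put $c=\|X\|+\|Y\|$. Let $p$ be a monic irreducible polynomial over $\K$ of degree $d$, and let $F=\K[t]$ be the field generated by a root $t$ of $p$. In $\Delta\otimes F$ we have
\[p(x)\otimes1=(x\otimes1-1\otimes t)\sum_{j=0}^{d-1}p_j(x)\otimes t^j\]
for certain polynomials $p_j$ with $p_{d-1}=1$. All terms here commute, and $p(x)\neq0$. Hence $x\otimes1-1\otimes t$ is an automorphism of $qX\otimes F=\bigoplus_{j=0}^{d-1}qX\otimes t^j$. The matrix entry of its inverse from $qX\otimes1$ to $qX\otimes t^{d-1}$ is $p(x)^{-1}$.

Consider the morphism
\[\phi=a\otimes1-b\otimes t\colon\ Y\otimes F\longrightarrow X\otimes F\]
in $\cA$. We have $q\phi=(x\otimes1-1\otimes t)\circ(qb\otimes1)$, so $\phi\in\Sigma$. By \eqref{eq:bound}, the modules $\Ker\phi$ and $\Coker\phi$ have dimension at most $cd$. Since $\phi$ commutes with the action of $F$, this field acts on both modules, and hence on their Loewy layers in $\W'$. Each non-zero layer thus has dimension at least $d$. So both modules have Loewy length at most $c$, independently of $p$.

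It follows that $(q\phi)^{-1}$ is represented by the composite
\[\rad^c(X\otimes F)\subseteq\Img\phi\cong(Y\otimes F)/\Ker\phi\longrightarrow(Y\otimes F)/\soc_c(Y\otimes F).\]
All matrix entries of $(q\phi)^{-1}$ therefore lie in $V_c(X,Y)$, and we conclude that
\[p(x)^{-1}\in q(b)\circ V_c(X,Y).\]
This space is finite-dimensional and does not depend on $p$. But there are infinitely many monic irreducible polynomials $p$, and the elements $p(x)^{-1}$ of $\K(x)$ are linearly independent over $\K$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:rank}
We have $\rk\W_\M=\rk\W'+1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:K0}(2), it is enough to show that $K_0(\cB)\cong K_0(\W')\oplus\mathbb Z$.

For $s\in\Sigma$ put $\ind(s)=[\Coker s]-[\Ker s]\in K_0(\W')$. This is additive under composition, by the kernel-cokernel sequence. By the calculus of fractions, the formula
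\[\ind\big(q(a)q(b)^{-1}\big)=\ind(a)-\ind(b)\]
extends it to a well-defined function on the isomorphisms of $\cA/\W'$, again additive under composition. On $\Delta^\times$ this is the familiar boundary map of K-theory.

We claim that $\ind$ vanishes on $\Delta^\times$. Let $x\in\Delta^\times$. By Lemma~\ref{lem:algebraic}, the algebra $F=\K[x]$ is a finite field extension of $\K$. Choose a common denominator $b\colon Y\to X$ for a basis of $F$. Then every element of $F^\times$ has the form $q(a)q(b)^{-1}$ with $a\colon Y\to X$ in $\Sigma$. By \eqref{eq:bound}, the lengths of $\Ker a$ and $\Coker a$ in $\W'$ are bounded. As $\W'$ has finitely many simple objects, the homomorphism $\ind\colon F^\times\to K_0(\W')$ has finite image. It is trivial because $K_0(\W')$ is torsion-free. This proves the claim.

Call an object $Y\in\cB$ \emph{thin} if $qY=0$ or $qY\cong qX$. Put $\chi(Y)=[Y]\in K_0(\W')$ in the first case. In the second case put $\chi(Y)=\ind(y)$ for an isomorphism $y\colon qX\to qY$. By the claim, the choice of $y$ does not matter.

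Let $0\to Y'\to Y\to Y''\to0$ be exact with $Y$ thin. Then $Y'$ and $Y''$ are thin, and at least one of them lies in $\W'$. If $Y''\in\W'$, then $Y'\to Y$ has index $[Y'']$. If $Y'\in\W'$, then $Y\to Y''$ has index $-[Y']$. In both cases $\chi(Y)=\chi(Y')+\chi(Y'')$.

By Lemma~\ref{lem:simple}, every object of $\cB$ has a finite filtration with thin factors. By the previous paragraph and Schreier's refinement theorem, the sum of the values of $\chi$ on the factors does not depend on the filtration. We obtain a homomorphism $\chi\colon K_0(\cB)\to K_0(\W')$ which is left inverse to the canonical map $K_0(\W')\to K_0(\cB)$. The cokernel of the canonical map is generated by $[X]$. It is infinite cyclic, since the length of $qY$ is an additive function of $Y\in\cB$ which vanishes on $\W'$ and takes the value $1$ at $X$.
\end{proof}

\subsection{Adding finitely many points}
For countable fields we will need the following form of an argument of Ziegler \cite[\S8]{Z}. We include the proof for the reader's convenience.

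\begin{lemma}\label{lem:Ziegler}
Let $\cH$ be a locally coherent Grothendieck category such that a skeleton of $\cH^\fp$ has only countably many morphisms. Then every non-empty countable open subset of $\Sp{\cH}$ contains an isolated point.
\end{lemma}

\begin{proof}
We may assume that the open set is $\open{X}$ with $0\neq X\in\cH^\fp$. It suffices to find a finitely presented simple subquotient of $X$. If there is none, then $X$ has a strictly increasing chain of finitely generated subobjects $X_r$ indexed by the rational numbers $r\in[0,1]$.

For each $E\in\open{X}$ fix a non-zero finitely generated subobject $U_E\subseteq E$. It is a countable direct limit of finitely presented objects, so each set $\Hom_\cH(X_r,U_E)$ is countable.

Let $s\in(0,1)$ be irrational. Apply Lemma~\ref{lem:uniform} to $I=\bigcup_{r<s}X_r$ and the family $(X_r)_{r>s}$. The resulting uniform object $X/M$ embeds into some $E\in\open{X}$, and the image of some $X_r$ with $r>s$ lies in $U_E$. The morphism $X_r\to U_E$ obtained in this way vanishes on $X_{r'}\subseteq X_r$ exactly when $r'<s$, so it determines $s$. There are only countably many such morphisms, a contradiction.
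\end{proof}

\begin{theorem}\label{thm:B}
Let $\N$ be a completion of a closed rigid set $\M$ such that $\N\setminus\M$ is finite.
\begin{enumerate}
\item If $\N\setminus\M$ is a $T_0$-space, then $|\N\setminus\M|=\rk\W_\M$.
\item If $\K$ is countable, then $\N\setminus\M$ is a $T_0$-space.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $r=|\N\setminus\M|$, and let $\M'$ be a closed set with $\M\subsetneq\M'\subseteq\N$. We first check that, under either hypothesis, the open subset $\M'\setminus\M$ of $\M'$ contains a point that is isolated in $\M'$.

Under the hypothesis of (1), this holds because a non-empty finite $T_0$-space has an isolated point. Under the hypothesis of (2), let $\N=\N_\bt$. The categories $\Db$ and $\cH_\bt^\fp/\cS_\bt(\M')$ have countable skeleta, so Lemma~\ref{lem:Ziegler} applies to the quotient of $\cH_\bt$ with spectrum $\M'$.

In both cases we can thus remove one point at a time and obtain closed rigid sets
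\[\N=\M_0\supset\M_1\supset\dots\supset\M_r=\M,\qquad|\M_{i-1}\setminus\M_i|=1 .\]
These closed sets separate the points of $\N\setminus\M$, which proves (2). Since $\W_{\M_0}=0$, Proposition~\ref{prop:rank} gives $\rk\W_{\M_i}=i$ by induction on $i$. This proves (1).
\end{proof}

\section{Functorially finite torsion pairs}\label{sec:ff}

We call a point \textbf{finite-dimensional} if its cohomology is finite-dimensional. Recall from \cite[Prop.~4.11]{ALS1} that $\bt$ is functorially finite if and only if $\N_\bt$ is a finite set of finite-dimensional points.

\begin{proposition}\label{prop:closed}
Let $\{\mu\}$ be a closed rigid set. If $\W_{\{\mu\}}$ has only finitely many simple objects, then $\mu$ is finite-dimensional.
\end{proposition}

\begin{proof}
We use Subsection~\ref{sub:one} with $\M=\emptyset$ and $\M'=\{\mu\}$, so that $\cB=\cA$. By Lemma~\ref{lem:simple}, the length of $qY$ defines a homomorphism
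\[\ell\colon K_0(\modA)\cong K_0(\cA)\longrightarrow\mathbb Z .\]
We first show that $\Delta$ is finite-dimensional. Let $e$ be the product of the numbers $\dim\End_A(S)$, where $S$ runs through the simple $A$-modules.

Let $F\subseteq\Delta$ be a field extension of $\K$ of finite degree $d$, with basis $x_i=q(a_i)q(b)^{-1}$, where $a_i,b\colon Y\to X$ and $1\leq i\leq d$. Let $Z\in\cA$ be the cokernel of the morphism
\[(Y\otimes F)^d\longrightarrow X\otimes F\]
with components $a_i\otimes1-b\otimes x_i$. The field $F$ acts on $Z$ through the second tensor factor. As $q$ is exact, $qZ\cong qX\otimes_FF\cong qX$, so $\ell([Z])=1$.

Let $P$ be the projective cover of a simple module $S$. Then $\Hom_A(P,\HH^j(Z))$ is a vector space over $F$, and its dimension over $\K$ is $[\HH^j(Z):S]\cdot\dim\End_A(S)$. Hence $d$ divides $e\cdot[\HH^j(Z):S]$ for all $j$ and $S$. So $e[Z]$ is divisible by $d$ in $K_0(\modA)$. Applying $\ell$, we find that $d$ divides $e$.

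As $\Delta$ is algebraic by Lemma~\ref{lem:algebraic}, it follows that a maximal subfield of $\Delta$ has degree at most $e$ over $\K$. A division ring with a maximal subfield of finite degree over the centre is finite-dimensional over the centre \cite[Thm.~15.8]{L}. Therefore $\dim\Delta<\infty$.

Let $E=q\HH^0_\bu(\mu)$ be the injective envelope of $qX$. Then $\Hom(qX,E)\cong\Delta$, so $\dim\Hom(qY,E)=\ell([Y])\cdot\dim\Delta$ for all $Y\in\cA$. By \eqref{eq:hom} and Theorem~\ref{thm:HK}(3), each space
\[\HH^j(\mu)\cong\Hom_{\Der}(A[-j],\mu)\cong\Hom\big(q\HH^0_\bu(A[-j]),E\big)\]
is finite-dimensional.
\end{proof}

\begin{theorem}\label{thm:C}
The following statements are equivalent for $\bt\in\tors$.
\begin{enumerate}
\item The torsion class $\bt$ is functorially finite.
\item Every point of $\N_\bt$ is mutable.
\item The space $\N_\bt$ is discrete.
\item The space $\N_\bt$ is finite and $T_0$.
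\end{enumerate}
If $\K$ is countable, then they hold if and only if $\N_\bt$ is finite.
\end{theorem}

\begin{proof}
We first note that a finite-dimensional point $\mu\in\N_\bt$ is isolated in $\N_\bt$. Indeed, $\HH^0(\N_\bt\setminus\{\mu\})$ is obtained from the closed set $\HH^0(\N_\bt)$ by removing at most one finite-dimensional module. Such modules are isolated in $\Zg{A}$, see \cite[\S5.3]{P}. So $\N_\bt\setminus\{\mu\}$ is closed by Theorem~\ref{thm:wide}(2).

This proves (1)$\Rightarrow$(3), and (2)$\Leftrightarrow$(3) is Theorem~\ref{thm:A}.

(3)$\Rightarrow$(4) Every point has non-zero cohomology in degree $0$ or $1$. By \eqref{eq:hom} we thus have $\N_\bt=\open{\HH^0_\bt(A\oplus A[-1])}$. This space is quasi-compact by Theorem~\ref{thm:HK}(1), so it is finite if it is discrete.

(4)$\Rightarrow$(1) By the first paragraph, the points of $\N_\bt$ which are not finite-dimensional form a closed subset. Suppose that this subset is non-empty. Being finite and $T_0$, it contains a closed point $\mu$. Theorem~\ref{thm:B}, applied to $\M=\{\mu\}$, shows that $\W_{\{\mu\}}$ has finitely many simple objects. Then $\mu$ is finite-dimensional by Proposition~\ref{prop:closed}, a contradiction. Hence $\N_\bt$ is a finite set of finite-dimensional points.

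The last assertion is Theorem~\ref{thm:B}(2) with $\M=\emptyset$.
\end{proof}

\section{Example: the Kronecker algebra}\label{sec:example}

Let $A$ be the Kronecker algebra over an algebraically closed field $\K$. We identify a module with its minimal injective resolution. Let $G$ be the generic module, and let $S_x[\infty]$ and $S_x[-\infty]$ be the Pr\"ufer and the adic module at $x\in\mathbb P^1(\K)$. By the classification of cotilting modules \cite{BK}, each subset $P\subseteq\mathbb P^1(\K)$ gives a maximal rigid set
\[\N_P=\{G\}\cup\{S_x[\infty]\mid x\in P\}\cup\{S_x[-\infty]\mid x\notin P\}.\]
The point $G$ is closed and not isolated in $\N_P$, and all other points are isolated. For $P=\emptyset$, the module $G$ is a simple object of the heart; see \cite[\S5]{A}. So in Theorem~\ref{thm:A} it would not be enough to assume that $\mu$ corresponds to the injective envelope of a simple object.

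Removing $r$ isolated points from $\N_P$ gives a closed rigid set $\M$ for which $\W_\M$ consists of $r$ homogeneous tubes. It has $2^r$ completions, each adding $r$ points, as Theorem~\ref{thm:B} predicts. Here $r$ is not bounded by the number of simple $A$-modules.

Finally, $\W_{\{G\}}$ is the category of all regular modules, which has infinitely many simple objects, while $\rk\W_\emptyset=2$. So the assumption of finitely many simple objects cannot be omitted from Proposition~\ref{prop:rank} or Proposition~\ref{prop:closed}. If $\K$ is countable, then $\N_P$ is a countable $T_0$-space whose torsion pair is not functorially finite. Thus ``finite'' cannot be replaced by ``countable'' in Theorem~\ref{thm:C}.

\end{document}
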